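\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\overline{d}}

\title{The converse correspondence principle beyond amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farhangi and Tucker-Drob, and independently Rodr\'iguez Mart\'in, proved a converse to the Furstenberg Correspondence Principle along F\o lner sequences in amenable groups. We extend it to nonamenable groups. In an exact group the converse holds along every asymptotically stationary sequence of probability measures, and along every sequence of finite sets with $|F_n|/\log n\to\infty$. The second statement characterizes exact groups. In an arbitrary countably infinite group it holds along the convolution powers of any generating measure, where it applies to all stationary measures. For amenable groups we characterize the sequences along which it holds. The proofs use discrepancy theory in place of tilings.

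As an application, we describe van der Corput sets in nonamenable groups in terms of sequences.
\end{abstract}

\section{Introduction}

Let $G$ be a countably infinite group and let $(\nu_n)_{n=1}^\infty$ be probability measures on $G$. We call $(\nu_n)$ a \textbf{correspondence sequence} if for every measure preserving system $(X,\mathscr B,\mu,(\tau_g)_{g\in G})$ and every bounded measurable $f:X\to\mathbb C$ there is a sequence $(c_g)_{g\in G}\subseteq\operatorname{range}(f)$ such that
\begin{equation}\label{eq:corr}
\lim_{n\to\infty}\int_G\varphi(c_{h_1g},\dots,c_{h_\ell g})\,d\nu_n(g)=\int_X\varphi\big(f(\tau_{h_1}x),\dots,f(\tau_{h_\ell}x)\big)\,d\mu(x)
\end{equation}
for all $\ell\in\mathbb N$, all $h_1,\dots,h_\ell\in G$ and all continuous $\varphi:\mathbb C^\ell\to\mathbb C$. We identify a nonempty finite set with the uniform measure on it.

Farhangi and Tucker-Drob \cite[Theorems 1.2 and 3.3]{FT} showed that every Reiter sequence is a correspondence sequence. Rodr\'iguez Mart\'in \cite{RM} independently proved this for F\o lner sequences, and also treated cancellative amenable semigroups. Earlier results are due to Avigad \cite{Av} and to Fish and Skinner \cite{FS}. Reiter sequences exist only in amenable groups, and the proofs in \cite{FT,RM} rest on tilings by F\o lner sets.

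Our first main result, Theorem \ref{thm:rep}, needs neither amenability of $G$ nor asymptotic invariance of $(\nu_n)$. We state three special cases here. A probability measure $\kappa$ on $G$ is \textbf{generating} if its support generates $G$ as a semigroup. Exact groups are defined in Section \ref{sec:exact}; they include all amenable, hyperbolic and linear groups.

\begin{theorem}\label{thm:A}
In each of the following cases, $(\nu_n)$ is a correspondence sequence.
\begin{enumerate}[(i)]
\item $G$ is exact and $\|\kappa*\nu_n-\nu_n\|_1\to0$ for some generating $\kappa$.
\item $G$ is exact and $\|\nu_n\|_2^2\log n\to0$.
\item $G$ is any countably infinite group and $\nu_n=\kappa^{*n}$ for some generating $\kappa$.
\end{enumerate}
\end{theorem}

A Reiter sequence satisfies (i) for every generating $\kappa$, so (i) contains \cite[Theorem 1.2]{FT}. Case (ii) covers the balls of any finitely generated exact group, the spheres of a nonabelian free group, and the first $n$ primes in $\mathbb Z$. The function $\log n$ in (ii) is optimal in every group (Remark \ref{rem:log}). Our second main result shows that the hypothesis on the group in (ii) is optimal as well.

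\begin{theorem}\label{thm:B}
For a countably infinite group $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is exact.
\item Every sequence of finite sets $F_n\subseteq G$ with $|F_n|/\log n\to\infty$ is a correspondence sequence.
\item Along every such sequence there is a set $A\subseteq G$ of density $\frac12$ for which $A\triangle hA$ has density $0$ for all $h\in G$.
\end{enumerate}
\end{theorem}

For a compact metric space $D$, let $G$ act on $D^G$ by $(\tau_gc)_h=c_{hg}$. A point $c$ is \textbf{$(\nu_n)$-generic} for $\mu$ if $\int_G\delta_{\tau_gc}\,d\nu_n(g)\to\mu$ in the weak$^*$ topology. A measure $\mu$ is \textbf{$\kappa$-stationary} if $\sum_s\kappa(s)(\tau_s)_*\mu=\mu$. Along random walks we can say exactly which measures arise.

\begin{theorem}\label{thm:C}
Let $G$ be any countably infinite group and let $\kappa$ be generating. A Borel probability measure on $D^G$ has a $(\kappa^{*n})$-generic point if and only if it is $\kappa$-stationary.
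\end{theorem}

For amenable groups we obtain a necessary and sufficient replacement for the Reiter condition.

\begin{theorem}\label{thm:D}
Let $G$ be a countably infinite amenable group. Then $(\nu_n)$ is a correspondence sequence if and only if the uniform product measure on $\{\pm1\}^G$ has a $(\nu_n)$-generic point.
\end{theorem}

Generic points for that product measure were studied by Bergelson, Downarowicz and Misiurewicz \cite{BDM}. They construct one along every F\o lner sequence, and show that almost every point is generic under a growth condition like the one in Theorem \ref{thm:A}(ii). Bernshteyn \cite{Be} used the Lov\'asz Local Lemma to prove related results for Bernoulli shifts of arbitrary countable groups. Bowen, Hartman and Tamuz \cite{BHT} proved that ergodic measures are dense among the stationary measures on a full shift when $\kappa$ has finite entropy. We are not aware of an earlier converse correspondence principle for arbitrary systems over a nonamenable group.

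The converse was used in \cite{FT,RM} to show that van der Corput (vdC) sets do not depend on the F\o lner sequence, answering a question of Bergelson and Lesigne \cite{BL}. Farhangi and Rodr\'iguez Mart\'in \cite{FR} have since shown that in every countably infinite group the measure theoretic vdC sets are the sets of operatorial recurrence. In Section \ref{sec:vdc} we describe these sets by sequences in every such group, which extends \cite[Theorem 1.1]{FT}.

\section{Preliminaries}

\subsection{Notation}
Throughout, $G$ is a countably infinite group with identity $e$, and $k_1,k_2,\dots$ is an enumeration of $G$. Measures on $G$ are viewed as elements of $\ell^1(G)$, and $\kappa*\nu$ is the law of $sg$ for independent $s\sim\kappa$ and $g\sim\nu$. We abbreviate measure preserving system to m.p.s. When $(\nu_n)$ is understood, we write
\[
\|\psi\|_*=\limsup_{n\to\infty}\Big|\int_G\psi\,d\nu_n\Big|\qquad\text{and}\qquad\ud(A)=\|\one_A\|_*
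\]
for $\psi\in\ell^\infty(G)$ and $A\subseteq G$. This is a seminorm. Inside it, the variable of integration is always $g$.

\subsection{Exact groups and amenable sequences}\label{sec:exact}
The group $G$ is \textbf{exact}, or has Yu's property A, if for every finite $K\subseteq G$ and $\epsilon>0$ there are a finite $S\subseteq G$ and probability measures $\xi_g$ supported in $Sg$ with $\sup_g\|\xi_{kg}-\xi_g\|_1<\epsilon$ for all $k\in K$. If $G$ is amenable, we may take $\xi_g$ uniform on $Sg$ for a right F\o lner set $S$. Hyperbolic and linear groups are exact, and so are directed unions of exact groups \cite[Chapter 5]{BO}, \cite{GHW}. Nonexact groups were first constructed by Gromov; see \cite{Os}.

We will use the following form of a theorem of Elek, which is also recorded in \cite{JMPW}.

\begin{theorem}[{\cite[Theorem 1]{El}}]\label{thm:elek}
If $G$ is not exact, there are a finite symmetric set $T\subseteq G\setminus\{e\}$, a number $\delta>0$ and nonempty finite sets $X_j\subseteq G$, $j\in\mathbb N$, with the following property. In the graph on $X_j$ with edges $\{g,tg\}$, $t\in T$, every set $Y$ with $|Y|\le j$ sends at least $\delta|Y|$ edges to $X_j\setminus Y$.
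\end{theorem}

Indeed, $G$ has a finitely generated nonexact subgroup. Elek's theorem says that its Cayley graph is not uniformly locally amenable, which gives the sets $X_j$.

Our construction needs only an averaged form of exactness.

\begin{definition}\label{def:amen}
The sequence $(\nu_n)$ is \textbf{amenable} if for every finite $K\subseteq G$ and $\epsilon>0$ there are a finite $S\subseteq G$ and probability measures $\xi_g$ supported in $Sg$ such that
\[
\limsup_{n\to\infty}\int_G\|\xi_{kg}-\xi_g\|_1\,d\nu_n(g)<\epsilon\quad\text{for all }k\in K.
\]
\end{definition}

In an exact group every sequence is amenable. The next lemma is a finite version of Zimmer's theorem \cite{Zi} that the action on the Poisson boundary is amenable.

\begin{lemma}\label{lem:rw}
If $\kappa$ is generating, then $(\kappa^{*n})$ is amenable.
\end{lemma}

\begin{proof}
Let $(Y_n)$ be the random walk from $e$ with transition probabilities $p(x,y)=\kappa(x^{-1}y)$, so that $Y_n$ has law $\kappa^{*n}$. Put $\Gamma=\sum_{j\ge0}\kappa^{*j}$ if the walk is transient and $\Gamma\equiv1$ otherwise. Then $0<\Gamma<\infty$ and $\kappa*\Gamma\le\Gamma$. Let $M_g(y)=\Gamma(y^{-1}g)/\Gamma(g)$.

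Almost surely $M_{Y_n}$ converges pointwise to a random positive $p$-harmonic function $h$ which has $h(e)=1$ and is minimal, meaning that every harmonic function between $0$ and $h$ is a multiple of $h$. In the transient case this is the theorem on convergence to the minimal Martin boundary \cite{Dy}, \cite[Chapter 7]{Wo}. In the recurrent case $h\equiv1$, and all nonnegative harmonic functions are constant.

By minimality, the stochastic matrix $p_h(x,y)=p(x,y)h(y)/h(x)$ has no nonconstant bounded harmonic functions. By the Hahn--Banach theorem, each $\delta_x-\delta_e$ therefore lies in the $\ell^1$-closure of $\{u-up_h\mid u\in\ell^1(G)\}$. Put $\lambda=\frac1J\sum_{j<J}\kappa^{*j}$. It follows that the probability measures
\[
\theta_x(y)=\frac1J\sum_{j<J}p_h^j(x,y)=\lambda(x^{-1}y)\frac{h(y)}{h(x)}
\]
satisfy $\|\theta_x-\theta_e\|_1\to0$ as $J\to\infty$. Given $K$ and $\epsilon$, use dominated convergence to fix $J$ with $\mathbb E\|\theta_{k^{-1}}-\theta_e\|_1<\epsilon/2$ for all $k\in K$.

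The measure $\eta_g(z)=\lambda(gz^{-1})\Gamma(z)/\Gamma(g)$ has mass at most $1$, and for every $k\in G$ we have
\[
\eta_{kg}(y^{-1}g)=\lambda(ky)\,M_g(y)/M_g(k^{-1}).
\]
At $g=Y_n$ this converges almost surely to $\theta_{k^{-1}}(y)$ for every $y$. Since the limit has mass $1$, the convergence holds in $\ell^1$. For a finite set $S\ni e$, let $\xi_g$ be the restriction of $\eta_g$ to $Sg$, with the missing mass placed at $g$. Then $\|\xi_g-\eta_g\|_1\le2(1-\eta_g(Sg))$, so
\[
\limsup_{n\to\infty}\mathbb E\|\xi_{kY_n}-\xi_{Y_n}\|_1\le\mathbb E\|\theta_{k^{-1}}-\theta_e\|_1+2\,\mathbb E\big[2-\theta_{k^{-1}}(k^{-1}S^{-1})-\theta_e(S^{-1})\big].
\]
For large $S$ this is less than $\epsilon$ for all $k\in K$.
\end{proof}

\subsection{Divisible sequences}

\begin{definition}
The sequence $(\nu_n)$ is \textbf{divisible} if for all $\psi_1,\dots,\psi_r\in\ell^\infty(G)$, all $h_1,\dots,h_r\in G$ and all $\epsilon>0$, there is $\sigma:G\to\{\pm1\}$ with $\|\psi_i(g)\sigma(h_ig)\|_*<\epsilon$ for every $i\le r$.
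\end{definition}

It suffices to check this for $\psi_i$ with values in $[-1,1]$. Taking $\psi_1$ to be the indicator of a point shows that a divisible sequence tends to $0$ pointwise. To verify divisibility we use the Beck--Fiala theorem, whose proof we recall.

\begin{lemma}[\cite{BF}]\label{lem:BF}
Let $(a_{ij})$ be a countable real matrix whose rows are absolutely summable and whose columns have $\ell^1$-norm at most $r$. There are signs $\sigma_j$ with $|\sum_ja_{ij}\sigma_j|\le2r$ for all $i$.
\end{lemma}

\begin{proof}
By compactness we may assume that the matrix is finite. Start from $\sigma=0$. Call column $j$ free if $|\sigma_j|<1$, and call a row heavy if its entries in free columns have $\ell^1$-norm greater than $r$. While free columns remain, they outnumber the heavy rows. We can thus move the free coordinates, without changing the sum of any heavy row, until one more coordinate reaches $\pm1$. The sum of a row stays $0$ until the row is no longer heavy, and afterwards it changes by at most $2r$.
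\end{proof}

\begin{lemma}\label{lem:div}
In any countably infinite group, $(\nu_n)$ is divisible in each of the following cases.
\begin{enumerate}[(i)]
\item $\|\kappa*\nu_n-\nu_n\|_1\to0$ for a probability measure $\kappa$ whose support generates, as a semigroup, an infinite subgroup $H$.
\item $\|\nu_n\|_2^2\log n\to0$.
\item $\nu_n=\kappa^{*n}$ with $\kappa$ generating.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\psi_i:G\to[-1,1]$ and $h_i\in G$ for $i\le r$, and fix $\epsilon\in(0,1)$.

We first prove (i), by decomposing the walk into excursions from a sparse set as in Kac's lemma. Let $Pu(g)=\sum_s\kappa(s)u(sg)$. By hypothesis $\|u-Pu\|_*=0$ for every bounded $u$. A vector of $\ell^2(G)$ fixed by convolution with $\kappa$ is $H$-invariant, hence zero. So the mean ergodic theorem gives $N$ for which $\lambda=\frac1N\sum_{j<N}\kappa^{*j}$ satisfies $\|\lambda\|_\infty\le\|\lambda\|_2<\epsilon$.

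Choose a finite $B\subseteq H$ with $\lambda(B)>1-\epsilon$. Let $Z\subseteq G$ be maximal subject to $|Z\cap Bg|\le1$ for all $g$. Then $\frac1N\sum_{j<N}P^j\one_Z(g)=\lambda(Zg^{-1})<2\epsilon$ for all $g$, so $\ud(Z)\le2\epsilon$. By maximality, $BB^{-1}g$ meets $Z$ for every $g$. Each element of the finite set $BB^{-1}$ is a nonempty product of elements of the support of $\kappa$. Hence there are $m$ and $a>0$ such that, from any starting point, the chain with transition operator $P$ visits $Z$ at one of the times $1,\dots,m$ with probability at least $a$.

Let $Qu=P(\one_{G\setminus Z}u)$. Then $\|Q^m\|\le1-a$ on $\ell^\infty(G)$, so $R=\sum_{j\ge0}Q^j$ is a bounded operator, given by a nonnegative matrix $R(g,g')$. If $u=R\psi$, then $\psi=u-Qu=(u-Pu)+P(\one_Zu)$. Therefore
\begin{equation}\label{eq:kac}
\|\psi\|_*=\|\one_Zu\|_*\le2\epsilon\sup_{z\in Z}|R\psi(z)|.
\end{equation}
The functions $A_J(g)=\sum_{z\in Z}\sum_{j\le J}Q^j(z,g)$ satisfy $A_0=\one_Z$ and
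\[
A_{J+1}(g)=\one_Z(g)+\one_{G\setminus Z}(g)\sum_{g'\in G}A_J(g')\kappa(gg'^{-1}).
\]
By induction $A_J\le1$, so $\sum_{z\in Z}R(z,g)\le1$ for every $g$.

Now consider the matrix with entry $R(z,h_i^{-1}y)\psi_i(h_i^{-1}y)$ in row $(z,i)\in Z\times\{1,\dots,r\}$ and column $y\in G$. Its rows are summable and its columns have norm at most $r$. Lemma \ref{lem:BF} gives $\sigma$ such that each function $\psi(g)=\psi_i(g)\sigma(h_ig)$ satisfies $|R\psi|\le2r$ on $Z$. By \eqref{eq:kac} we have $\|\psi\|_*\le4r\epsilon$, and $\epsilon$ was arbitrary.

For (ii), choose the signs $\sigma(g)$ independently and uniformly. By Hoeffding's inequality, the probability that $|\int\psi_i(g)\sigma(h_ig)\,d\nu_n|>\epsilon$ is at most $2\exp(-\epsilon^2/(2\|\nu_n\|_2^2))$. This is summable in $n$, so the Borel--Cantelli lemma applies.

For (iii), let $U$ be the support of $\kappa$, choose $d\ge1$ with $e\in U^d$, and put $\kappa'=\kappa^{*d}$. The semigroup $H=\bigcup_{j\ge1}U^{dj}$ is a group: if $g\in U^{dj}$ and $g^{-1}\in U^a$, then $g^{-1}=g^{-1}(gg^{-1})^{d-1}\in U^{d(a+(d-1)j)}$. It is infinite, since $G=\bigcup_{0\le b<d}s^{-b}H$ for any $s\in U$. Write $\kappa'=(1-t)\delta_e+t\kappa''$ with $0<t<1$ and $\kappa''$ a probability measure. Expanding the powers of $\kappa'$ gives, for $m=\lfloor n/d\rfloor$,
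\[
\|\kappa'*\kappa^{*n}-\kappa^{*n}\|_1\le\|\operatorname{Bin}(m+1,t)-\operatorname{Bin}(m,t)\|_1\to0.
\]
So (i) applies to $\kappa'$.
\end{proof}

\section{Asymptotic dynamics beyond amenable groups}

We first describe the idea. If $x$ is random with law $\mu$, then $c_g=f(\tau_gx)$ has the averages required in \eqref{eq:corr} in expectation. To obtain a single sequence, we let the base point $x$ depend on $g$. Amenability of $(\nu_n)$ lets us cut $G$ at random into bounded pieces with small boundary, and we give each piece an independent base point. Divisibility then removes the randomness for all large $n$ at once, up to a small error. Finally, we join the approximate solutions by a path with small steps and travel along it slowly.

The first lemma adapts the method of conditional expectations.

\begin{lemma}\label{lem:derand}
Let $(\nu_n)$ be divisible, let $(\Sigma,\rho)$ be a probability space, and let $L\subseteq G$ be finite. Let $H_1,\dots,H_r:G\times\Sigma^L\to\mathbb C$ be bounded and measurable. For every $\epsilon>0$ there is $\omega\in\Sigma^G$ such that
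\[
\Big\|H_i\big(g,(\omega_{lg})_{l\in L}\big)-\int H_i(g,\cdot)\,d\rho^L\Big\|_*<\epsilon\quad\text{for all }i\le r.
\]
\end{lemma}

\begin{proof}
We first treat a finite list of functions of the form $B_i(g,\omega_{h_ig})$, $i\le r$, where $|B_i|\le1$ and $\int B_i(g,\cdot)\,d\rho=0$. Take $J\ge1$ with $2^J>r/\epsilon^2$. For each $z\in G$, Chebyshev's inequality for $2^J$ independent samples gives points $w_{z,b}\in\Sigma$, indexed by $b\in\{\pm1\}^J$, with
\[
\Big|2^{-J}\sum_bB_i(h_i^{-1}z,w_{z,b})\Big|\le\epsilon\quad\text{for all }i\le r.
\]
We will choose $\sigma_1,\dots,\sigma_J:G\to\{\pm1\}$ in turn and set $\omega_z=w_{z,(\sigma_1(z),\dots,\sigma_J(z))}$. Let $B_i^j(g)$ be the average of $B_i(g,w_{h_ig,b})$ over those $b$ that begin with $\sigma_1(h_ig),\dots,\sigma_j(h_ig)$. Then
\[
B_i^j(g)-B_i^{j-1}(g)=\psi_{i,j}(g)\sigma_j(h_ig),
\]
where $\psi_{i,j}$ is bounded and is determined by $\sigma_1,\dots,\sigma_{j-1}$. By divisibility we can choose $\sigma_j$ with $\|B_i^j-B_i^{j-1}\|_*<\epsilon/J$ for all $i$. Since $|B_i^0|\le\epsilon$, we get $\|B_i(g,\omega_{h_ig})\|_*<2\epsilon$.

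In general, the graph on $G$ that joins distinct points of each set $Lg$ has bounded degree. So there is a partition $G=C_1\sqcup\dots\sqcup C_m$ with $|C_a\cap Lg|\le1$ for all $a$ and $g$. We choose $\omega$ on $C_1,\dots,C_m$ in turn. Let $H_i^a(g)$ be the integral of $H_i(g,(\omega_{lg})_l)$ over the coordinates outside $C_1\cup\dots\cup C_a$. Once $\omega$ is fixed on $C_1\cup\dots\cup C_{a-1}$, we have
\[
H_i^a(g)-H_i^{a-1}(g)=\sum_{l\in L}B_{i,l}(g,\omega_{lg}),
\]
where $B_{i,l}$ is bounded, has mean zero in its second variable, and vanishes unless $lg\in C_a$. By the first case we can choose $\omega$ on $C_a$ so that $\|H_i^a-H_i^{a-1}\|_*<\epsilon/m$ for all $i$. Summing over $a$ finishes the proof.
\end{proof}

Given a probability space $(\Omega,\pi)$, a \textbf{test function} is a bounded measurable $\Phi:G\times\Omega\to\mathbb C$ with $\int\Phi(g,\cdot)\,d\pi=0$ for every $g$. The coupling in the next proof is a standard form of correlated sampling; see \cite{KT,AS}.

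\begin{lemma}\label{lem:key}
Let $(\nu_n)$ be amenable and divisible, let $\Phi_1,\dots,\Phi_r$ be test functions, let $K\subseteq G$ be finite, and let $\epsilon>0$. There is $x\in\Omega^G$ such that
\[
\|\Phi_i(g,x_g)\|_*<\epsilon\ \text{ for }i\le r,\qquad\text{and}\qquad\ud\{g\mid x_{kg}\ne x_g\}<\epsilon\ \text{ for }k\in K.
\]
\end{lemma}

\begin{proof}
Take $S$ and $(\xi_g)$ from Definition \ref{def:amen} for $K$ and $\epsilon/2$. Let $\Sigma=(0,\infty)\times\Omega$, and let $\rho$ be the product of the exponential distribution of mean $1$ with $\pi$. Given $\omega_z=(E_z,W_z)\in\Sigma$ for $z\in G$, let $a(g)$ be the point $z$ of the support of $\xi_g$ that minimizes $E_z/\xi_g(z)$. Ties are broken by a fixed ordering of $S$. Put $x_g=W_{a(g)}$.

Suppose for now that the $\omega_z$ are independent with law $\rho$. Since $a(g)$ is independent of $(W_z)$, the variable $\Phi_i(g,x_g)$ has mean zero. If $z$ lies in the supports of both $\xi_g$ and $\xi_{g'}$, then integrating over $E_z$ gives
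\[
\mathbb P\big(a(g)=a(g')=z\big)=\Big(\sum_y\max\Big\{\frac{\xi_g(y)}{\xi_g(z)},\frac{\xi_{g'}(y)}{\xi_{g'}(z)}\Big\}\Big)^{-1}\ge\frac{\min\{\xi_g(z),\xi_{g'}(z)\}}{\sum_y\max\{\xi_g(y),\xi_{g'}(y)\}}.
\]
With $t=\|\xi_g-\xi_{g'}\|_1$, the sum of the right side over $z$ is $(1-t/2)/(1+t/2)\ge1-t$. Hence
\[
\mathbb P\big(a(kg)\ne a(g)\big)\le\|\xi_{kg}-\xi_g\|_1.
\]

The functions $\Phi_i(g,x_g)$ and the indicators of $a(kg)\ne a(g)$, for $k\in K$, depend only on $g$ and $(\omega_{lg})_{l\in L}$, where $L=S\cup SK$. Apply Lemma \ref{lem:derand} to them with $\epsilon/2$, and note that $a(kg)=a(g)$ implies $x_{kg}=x_g$.
\end{proof}

\begin{theorem}\label{thm:base}
Let $(\nu_n)$ be amenable and divisible, and let $\Phi_1,\Phi_2,\dots$ be test functions on a probability space $(\Omega,\pi)$. There is $x\in\Omega^G$ such that
\[
\|\Phi_i(g,x_g)\|_*=0\ \text{ for all }i,\qquad\text{and}\qquad\ud\{g\mid x_{kg}\ne x_g\}=0\ \text{ for all }k\in G.
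\]
\end{theorem}

\begin{proof}
We may assume that $|\Phi_i|\le1$. Call $x$ \emph{$(q,\delta)$-good} if $\|\Phi_i(g,x_g)\|_*<\delta$ and $\ud\{g\mid x_{k_ig}\ne x_g\}<\delta$ for all $i\le q$. By Lemma \ref{lem:key} there is a $(q,1/q)$-good $x^q$ for each $q\in\mathbb N$.

We first interpolate between $x^q$ and $x^{q+1}$. Apply Lemma \ref{lem:key} to $\{1,\dots,q\}$ with the uniform measure, with $K=\{k_1,\dots,k_q\}$, with $\epsilon=1/q$, and with the following test functions of $(g,t)$, for $1\le i,j\le q$:
\[
\one_{t=j}-\tfrac1q,\qquad\big(\one_{t\le j}-\tfrac jq\big)\Phi_i(g,x^q_g),\qquad\big(\one_{t\le j}-\tfrac jq\big)\Phi_i(g,x^{q+1}_g).
\]
Let $(t_g)_{g\in G}$ be the result. For $0\le j\le q$, put $x^{q,j}_g=x^{q+1}_g$ if $t_g\le j$, and $x^{q,j}_g=x^q_g$ otherwise. Then
\[
\Phi_i(g,x^{q,j}_g)=\tfrac jq\Phi_i(g,x^{q+1}_g)+\big(1-\tfrac jq\big)\Phi_i(g,x^q_g)+\big(\one_{t_g\le j}-\tfrac jq\big)\big(\Phi_i(g,x^{q+1}_g)-\Phi_i(g,x^q_g)\big).
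\]
Also, $x^{q,j}$ can differ at $g$ and $kg$ only if one of $t$, $x^q$, $x^{q+1}$ does. So $x^{q,j}$ is $(q,3/q)$-good. The maps $x^{q,j-1}$ and $x^{q,j}$ differ only where $t_g=j$, a set of upper density less than $2/q$.

List the $x^{q,j}$ with $0\le j<q$ in lexicographic order as $z^1,z^2,\dots$, and let $q_m$ be the value of $q$ belonging to $z^m$. The sequence $(q_m)$ is nondecreasing and tends to infinity. Since $x^{q,q}=x^{q+1,0}$, we have
\begin{equation}\label{eq:chain}
z^m\text{ and }z^{m+1}\text{ are }(q_m,3/q_m)\text{-good},\qquad\ud\{g\mid z^m_g\ne z^{m+1}_g\}<2/q_m.
\end{equation}

We now glue these maps together. Let $K_m=\{e,k_1,\dots,k_{q_m}\}$, $V_0=\emptyset$ and $N_0=0$. Given a finite set $V_{m-1}$, choose $N_m>N_{m-1}$ so large that for all $n\ge N_m$ two things hold. First, the finitely many strict inequalities in \eqref{eq:chain} hold for $\nu_n$ itself. Second, $\nu_n(K_m^{-1}V_{m-1})<1/q_m$, which is possible because $\nu_n\to0$ pointwise. Then choose a finite $V_m\supseteq V_{m-1}\cup K_m$ such that $\nu_n\{g\mid K_mg\not\subseteq V_m\}<1/q_m$ for all $n<N_m$. The sets $V_m$ exhaust $G$. Define $x_g=z^m_g$ for $g\in V_m\setminus V_{m-1}$.

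Let $N_m\le n<N_{m+1}$ and $i\le q_m$. Outside a set of $\nu_n$-measure at most $4/q_m$, we have $K_mg\subseteq V_{m+1}\setminus V_{m-1}$ and $z^m_g=z^{m+1}_g$. For such $g$ we have $x_g=z^m_g=z^{m+1}_g$ and $x_{k_ig}\in\{z^m_{k_ig},z^{m+1}_{k_ig}\}$. Consequently
\[
\Big|\int_G\Phi_i(g,x_g)\,d\nu_n\Big|\le\frac{11}{q_m}\qquad\text{and}\qquad\nu_n\{g\mid x_{k_ig}\ne x_g\}\le\frac{10}{q_m}.\qedhere
\]
\end{proof}

We can now prove the general form of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:rep}
Every amenable divisible sequence $(\nu_n)$ is a correspondence sequence. Moreover, let $(X,\mathscr B,\mu,(\tau_g)_{g\in G})$ be a m.p.s.\ and let $f\in L^p(X,\mu)$ with $1\le p<\infty$. Then there is $(c_g)_{g\in G}\subseteq\operatorname{range}(f)$ such that \eqref{eq:corr} holds for all $h_1,\dots,h_\ell$ and all continuous $\varphi$ with $\varphi(z)=O(1+|z|^p)$.
\end{theorem}

\begin{proof}
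Fix $z_0\in\operatorname{range}(f)$. For $M\in\mathbb N$, let $f_M$ equal $f$ where $|f|\le M$ and $z_0$ elsewhere. Consider the countably many bounded functions $F$ on $X$ of the forms
\[
\varphi(f_M\circ\tau_{h_1},\dots,f_M\circ\tau_{h_\ell})\qquad\text{and}\qquad|f_M-f_{M'}|^p\circ\tau_h,
\]
where $\varphi$ is a monomial in the variables and their conjugates. Apply Theorem \ref{thm:base} to $(X,\mu)$ and the test functions $F(\tau_gx)-\int F\,d\mu$, and put $y_g=\tau_gx_g$. Then $\int F(y_g)\,d\nu_n\to\int F\,d\mu$ for each such $F$. For each $h$ we also have $y_{hg}=\tau_hy_g$ outside a set of upper density $0$. By the Stone--Weierstrass theorem, the sequence $c^M_g=f_M(y_g)$ satisfies \eqref{eq:corr} for $f_M$. If $f$ is bounded, we take $M$ large and are done.

In general we follow the usual proof that Besicovitch--Marcinkiewicz spaces are complete. Choose $M_1<M_2<\cdots$ with $\|f-f_{M_j}\|_p<2^{-j-1}$, and let $b^j=c^{M_{j+1}}-c^{M_j}$. For every $h$,
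\[
\lim_{n\to\infty}\int_G|b^j_{hg}|^p\,d\nu_n=\|f_{M_{j+1}}-f_{M_j}\|_p^p<2^{-jp}.
\]
Each $b^j$ is bounded. So there are finite sets $V_1\subseteq V_2\subseteq\cdots$ exhausting $G$ such that, for all $n$ and all $i\le j$, the function $g\mapsto(b^j\one_{G\setminus V_j})(k_ig)$ has norm at most $2^{-j}$ in $L^p(\nu_n)$. Put
\[
c=c^{M_1}+\sum_{j\ge1}b^j\one_{G\setminus V_j}.
\]
Then $c_g=c_g^{M_j}\in\operatorname{range}(f)$, where $j$ is least with $g\in V_j$. Off a finite set, $c-c^{M_J}$ equals $\sum_{j\ge J}b^j\one_{G\setminus V_j}$. Hence
\[
\limsup_{n\to\infty}\Big(\int_G|c_{k_ig}-c^{M_J}_{k_ig}|^p\,d\nu_n\Big)^{1/p}\le2^{1-J}\quad\text{for }i\le J.
\]
By the triangle inequality, the law of $(c_{h_1g},\dots,c_{h_\ell g})$ under $\nu_n$ converges to the law of $(f\circ\tau_{h_1},\dots,f\circ\tau_{h_\ell})$ in the $p$-Wasserstein metric. This is equivalent to \eqref{eq:corr} for all continuous $\varphi$ with $\varphi(z)=O(1+|z|^p)$ \cite[Theorem 6.9]{Vi}.
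\end{proof}

Theorem \ref{thm:A} follows from Theorem \ref{thm:rep} and Lemmas \ref{lem:rw} and \ref{lem:div}. The case $p=2$ extends the limit formulas for $L^2$ functions in \cite[Theorem 3.3]{FT}.

Theorem \ref{thm:base} does not assume that any measure is invariant, and it allows us to make the sequence independent of other given sequences. For this stronger conclusion divisibility is also necessary.

\begin{theorem}\label{thm:iff}
Let $(\nu_n)$ be amenable, for instance any sequence in an exact group. The following are equivalent.
\begin{enumerate}[(i)]
\item $(\nu_n)$ is divisible.
\item For every compact metric space $D$, every Borel probability measure $\pi$ on $D^G$ and every countable $\Psi\subseteq\ell^\infty(G)$, there is $c\in D^G$ such that
\[
\lim_{n\to\infty}\int_G\psi(g)\Big(F(\tau_gc)-\int F\circ\tau_g\,d\pi\Big)d\nu_n(g)=0\quad\text{for all }\psi\in\Psi\text{ and }F\in C(D^G).
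\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). It suffices to consider a countable dense set of functions $F$, each depending on finitely many coordinates. Apply Theorem \ref{thm:base} to $(D^G,\pi)$ and the test functions $\psi(g)(F(\tau_gx)-\int F\circ\tau_g\,d\pi)$. Let $c_g$ be the $g$-th coordinate of $x_g$. If $x_{hg}=x_g$, then $\tau_gc$ and $\tau_gx_g$ have the same $h$-th coordinate. So $F(\tau_gc)=F(\tau_gx_g)$ outside a set of upper density $0$, and (ii) follows.

For the converse, apply (ii) to the uniform product measure on $\{\pm1\}^G$ and the functions $F(x)=x_{h_i}$, and take $\sigma=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $\mu$ is $\kappa$-stationary, then $\int_G\int F\circ\tau_g\,d\mu\,d\kappa^{*n}(g)=\int F\,d\mu$ for all $n$. So Lemmas \ref{lem:rw} and \ref{lem:div} and Theorem \ref{thm:iff}, with $\pi=\mu$ and $\Psi=\{1\}$, give a generic point. Conversely, the measures $\mu_n=\int\delta_{\tau_gc}\,d\kappa^{*n}(g)$ satisfy $\mu_{n+1}=\sum_s\kappa(s)(\tau_s)_*\mu_n$. If they converge, the limit is therefore stationary.
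\end{proof}

When $G$ is amenable the construction can be made equivariant, and then one generic sequence of signs supplies all of the randomness.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Necessity follows by applying \eqref{eq:corr} to the Bernoulli shift and $f(x)=x_e$. Conversely, let $\beta\in\{\pm1\}^G$ be generic for the uniform product measure. That measure has no atoms, so $\nu_n\to0$ pointwise. Call a map on $G$ a \emph{block map} if its value at $g$ is a fixed function of $(\beta_{ug})_{u\in U}$ for some finite set $U$, called its window.

Suppose that $G$ acts on $(\Omega,\pi)$ preserving the measure. We claim that the conclusion of Lemma \ref{lem:key} holds for test functions $\psi_i(g)F_i(\tau_gx)$, where the $\psi_i$ are block maps and the $F_i$ are bounded with mean zero. We also claim that $g\mapsto\tau_gx_g$ can be taken to be a block map.

We may assume that $|\psi_i|\le1$. Let $\xi_g$ be uniform on $Sg$, where $|Sk\triangle S|<\frac\epsilon2|S|$ for all $k\in K$. Define $\Sigma$, $\rho$, $L$ and $a(g)$ as in Lemma \ref{lem:key}, but now put $x_g=\tau_{a(g)}^{-1}W_{a(g)}$. Then $\tau_gx_g$ and the indicators of $a(kg)\ne a(g)$ are functions of $(\omega_{lg})_{l\in L}$ that do not otherwise depend on $g$. Under $\rho^L$ the indicators have mean less than $\epsilon/2$, and $F_i(\tau_gx_g)$ has mean zero because $\pi$ is invariant.

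Let $w_b$, $b\in\{\pm1\}^J$, be independent with law $\rho$, and put $\hat\rho=2^{-J}\sum_b\delta_{w_b}$. For bounded measurable $H$ on $\Sigma^L$ we have $\mathbb E|\int H\,d\hat\rho^L-\int H\,d\rho^L|^2\to0$ as $J\to\infty$. Indeed, on expanding the square, every term whose $2|L|$ indices are distinct vanishes. So we may fix $J$ and $(w_b)$ such that replacing $\rho$ by $\hat\rho$ changes each of the above means by less than $\epsilon/2$.

Choose $u_1,\dots,u_J\in G$ so that the sets $u_jL$ are disjoint from each other and from the windows of the $\psi_i$. Put $\omega_z=w_{(\beta_{u_1z},\dots,\beta_{u_Jz})}$. Since $\beta$ is generic, under $\nu_n$ the tuple $(\omega_{lg})_{l\in L}$ asymptotically has law $\hat\rho^L$ and is asymptotically independent of each $\psi_i(g)$. This proves the claim.

Now run the proof of Theorem \ref{thm:base} for test functions of the form $F_i(\tau_gx)$. Apart from $\nu_n\to0$ pointwise, it uses only two instances of Lemma \ref{lem:key}. The first produces $x^q$, and is covered by the claim with $\psi_i=1$. The second produces $t$. It is covered by the claim for the trivial action on $\{1,\dots,q\}$, because $F_i(\tau_gx^q_g)$ and $F_i(\tau_gx^{q+1}_g)$ are block maps. The proof of Theorem \ref{thm:rep} needs Theorem \ref{thm:base} only for test functions of this form, so $(\nu_n)$ is a correspondence sequence.
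\end{proof}

\section{The necessity of exactness}

In the graphs of Theorem \ref{thm:elek}, there are only subexponentially many essentially different sets with small boundary. We can therefore put all of them into the sequence $(F_n)$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The implication (i)$\Rightarrow$(ii) is a case of Theorem \ref{thm:A}(ii). For (ii)$\Rightarrow$(iii), apply \eqref{eq:corr} to the trivial action on two points of equal mass, with $f$ the indicator of one of them.

Suppose that $G$ is not exact. Take $T$, $\delta$ and $X_j$ from Theorem \ref{thm:elek}, and put $d=|T|$. We have $|X_j|>j$, and after passing to a subsequence we may assume that $|X_j|$ is increasing. For $A\subseteq X_j$, let $\partial A$ be the set of edges between $A$ and $X_j\setminus A$. Let $\Delta$ be the Laplacian of the graph $X_j$, so that $\langle\Delta u,u\rangle=\sum_{\{x,y\}}(u(x)-u(y))^2$ for real $u$, the sum being over edges. The operator $P=I-\Delta/(2d)$ satisfies $0\le P\le I$.

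We first show that $P$ has few large eigenvalues. Suppose that $u$ is supported on at most $j$ points. As in the proof of Cheeger's inequality, we apply the expansion property to the level sets of $u^2$ and then use the Cauchy--Schwarz inequality:
\[
\delta\|u\|_2^2\le\sum_{\{x,y\}}|u(x)^2-u(y)^2|\le\langle\Delta u,u\rangle^{1/2}(2d)^{1/2}\|u\|_2.
\]
Thus $\langle Pu,u\rangle\le\theta^2\|u\|_2^2$, where $\theta=(1-\delta^2/(4d^2))^{1/2}\in(0,1)$. If $(d+1)^t\le j$, every ball of radius $t$ has at most $j$ points. Compressing $P$ to the ball of radius $t$ about $x$ gives $P^t(x,x)\le\theta^{2t}$. Let $m_j$ be the number of eigenvalues of $P$ in $[\theta,1]$, counted with multiplicity. Taking the trace gives $m_j\theta^t\le\theta^{2t}|X_j|$. Since $t$ may tend to infinity with $j$, we conclude that $m_j=o(|X_j|)$.

Let $\Pi$ be the projection onto the span of the corresponding eigenvectors. Put $\eta=d(1-\theta)/200$ and
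\[
\mathcal A_j=\big\{A\subseteq X_j\ \big|\ |A|\ge|X_j|/3\text{ and }|\partial A|\le\eta|X_j|\big\}.
\]
For $A\in\mathcal A_j$ we have $(1-\theta)\|\one_A-\Pi\one_A\|_2^2\le|\partial A|/(2d)$, so $\|\one_A-\Pi\one_A\|_2\le|X_j|^{1/2}/20$. Let $\mathcal E_j\subseteq\mathcal A_j$ be a maximal family that contains $X_j$ and satisfies $|E\triangle E'|>|X_j|/9$ for distinct $E,E'\in\mathcal E_j$. The vectors $\Pi\one_E$, $E\in\mathcal E_j$, lie in a ball of radius $|X_j|^{1/2}$ in a real space of dimension $m_j$. Their mutual distances exceed $(\frac13-\frac1{10})|X_j|^{1/2}>\frac15|X_j|^{1/2}$. Comparing volumes gives $|\mathcal E_j|\le11^{m_j}$.

Let $(F_n)$ list the members of $\mathcal E_1$, then those of $\mathcal E_2$, and so on. If $F_n$ is listed at stage $j$, then $|F_n|\ge|X_j|/3$ and
\[
\log n\le\log j+(\log11)\max_{i\le j}m_i=o(|X_j|).
\]
So $|F_n|/\log n\to\infty$. Suppose that $A$ is as in (iii) for this sequence. Every $X_j$ occurs in the list, so $A\cap X_j\in\mathcal A_j$ for all large $j$. By maximality there is $E\in\mathcal E_j$ with $|E\triangle(A\cap X_j)|\le|X_j|/9\le|E|/3$. Hence $|A\cap F_n|\ge\frac23|F_n|$ for infinitely many $n$, although $A$ has density $\frac12$. This contradiction proves (iii)$\Rightarrow$(i).
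\end{proof}

\begin{remark}\label{rem:log}
In no group can $|F_n|/\log n\to\infty$ be weakened to $\liminf|F_n|/\log n>0$. For $j=1,2,\dots$ in turn, list all $j$-element subsets of some set of size $2j$. Then $|F_n|\ge\log_4n-1$. For each $j$, any $A\subseteq G$ contains or avoids one of the sets listed at stage $j$. So no set has density $\frac12$.
\end{remark}

\section{Van der Corput sets}\label{sec:vdc}

A set $V\subseteq G$ is \textbf{$(\nu_n)$-vdC} if every $(u_g)_{g\in G}\subseteq\mathbb S^1$ satisfies
\begin{equation}\label{eq:vdc}
\|u_{vg}\overline{u_g}\|_*=0\text{ for all }v\in V\quad\Longrightarrow\quad\|u_g\|_*=0.
\end{equation}
It is a \textbf{set of operatorial recurrence} if, in every unitary representation $U$ of $G$, each vector $\zeta$ with $\langle U_v\zeta,\zeta\rangle=0$ for all $v\in V$ is orthogonal to the invariant vectors. We call $(u_g)$ \textbf{homogeneous} if for all $h,h'\in G$ we have
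\[
\|u_{hg}-u_g\|_*=0\qquad\text{and}\qquad\|u_{h'hg}\overline{u_{hg}}-u_{h'g}\overline{u_g}\|_*=0.
\]
Along a Reiter sequence every bounded sequence is homogeneous. So the next result contains \cite[Theorem 1.1]{FT}, and by Theorem \ref{thm:A}(iii) it applies in every countably infinite group.

\begin{theorem}\label{thm:vdc}
Let $(\nu_n)$ be a correspondence sequence. For $V\subseteq G$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every homogeneous $(u_g)\subseteq\mathbb S^1$ satisfies \eqref{eq:vdc}.
\item In every m.p.s., each measurable $f:X\to\mathbb S^1$ with $\int f(\tau_vx)\overline{f(x)}\,d\mu=0$ for all $v\in V$ has integral zero.
\item $V$ is a set of operatorial recurrence.
\end{enumerate}
\end{theorem}

\begin{proof}
A sequence given by \eqref{eq:corr} is homogeneous, so (i) implies (ii). The implication (ii)$\Rightarrow$(iii) is due to Farhangi and Rodr\'iguez Mart\'in. They show that if (iii) fails, then some bounded function on a m.p.s.\ has nonzero integral and zero correlations on $V$ \cite[Section 5.2]{FR}, and that it may be taken to have values $\pm1$ \cite[Section 4.1]{FR}.

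Assume (iii), and let $(u_g)$ be homogeneous and satisfy the hypothesis of \eqref{eq:vdc}. Take any subsequence along which $\alpha=\lim\int u_g\,d\nu_n$ and all of the limits $\gamma(h)=\lim\int u_{hg}\overline{u_g}\,d\nu_n$ exist. By homogeneity, along this subsequence
\[
\lim\int_G(u_{hg}-\alpha)\overline{(u_{h'g}-\alpha)}\,d\nu_n=\gamma(hh'^{-1})-|\alpha|^2.
\]
So $\gamma-|\alpha|^2$ is positive definite, and it equals $h\mapsto\langle U_h\zeta,\zeta\rangle$ for some $U$ and $\zeta$. In the direct sum of $U$ and the trivial representation, the vector $\zeta\oplus\alpha$ has matrix coefficient $\gamma$, which vanishes on $V$. Hence $\alpha=0$.
\end{proof}

\begin{remark}
Homogeneity cannot be omitted. In the free group on $a$ and $b$, let $\nu_n$ be uniform on the sphere of radius $n$. By the mean ergodic theorem, $V=\{a^m\mid m\ge1\}$ is a set of operatorial recurrence. Let $A$ be the set of reduced words that do not begin with $a^{\pm1}$, so that $\nu_n(A)=\frac12$ and $A\cap a^{-m}A=\emptyset$. Let $\pi$ be the law of the sequence that equals $1$ on $A$ and has independent uniform signs elsewhere. Theorem \ref{thm:iff} gives a sequence of signs with mean $\frac12$ whose correlations vanish on $V$.
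\end{remark}

Without homogeneity, stationary measures take the place of invariant ones.

\begin{theorem}
Let $G$ be any countably infinite group and let $\kappa$ be generating. For $V\subseteq G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $V$ is $(\frac1n\sum_{j<n}\kappa^{*j})$-vdC.
\item $V$ is $(\nu_n)$-vdC whenever $\|\kappa*\nu_n-\nu_n\|_1\to0$.
\item Every $\kappa$-stationary measure $\mu$ on $(\mathbb S^1)^G$ with $\int x_v\overline{x_e}\,d\mu=0$ for all $v\in V$ satisfies $\int x_e\,d\mu=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) is a special case of (ii). A $(\kappa^{*n})$-generic point is also generic along the Ces\`aro averages, so (i) implies (iii) by Theorem \ref{thm:C}. If $(\nu_n)$ is as in (ii) and $u\in(\mathbb S^1)^G$, then every weak$^*$ limit point of $\int\delta_{\tau_gu}\,d\nu_n(g)$ is $\kappa$-stationary. Thus (iii) implies (ii).
\end{proof}

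Theorem \ref{thm:B} shows that exactness is needed in Theorem \ref{thm:A}(ii). We do not know whether it is needed in Theorem \ref{thm:A}(i).

\begin{question}
Let $G$ be a nonexact group and let $\kappa$ be generating. Is every sequence with $\|\kappa*\nu_n-\nu_n\|_1\to0$ a correspondence sequence?
\end{question}

\end{document}
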